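\documentclass[preprint,aps,floatfix]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmin}{r_{\min}}

\begin{document}

\title{Delay Complexity of Truncated Gr\"unwald--Letnikov Memory:
Exact Asymptotic Law and Spectral Memory Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many positive delays are needed to reproduce a truncated
Gr\"unwald--Letnikov kernel with relative least-squares error $\eps$ on a
spectral window of highest frequency $\Omega$. This number, the delay
complexity $\rmin$, was recently introduced by Coccolo for a fractional
Duffing oscillator and estimated by nonconvex fitting. We prove that
$\rmin=\Omega T_\eps/2\pi+O(\log^2(2/\eps))$, where $T_\eps$ is a spectral
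memory horizon defined by the energy of the discarded tail. The estimate is
uniform in the time step and in the retained memory horizon $T_m$. The lower
bound covers all real amplitudes and delays, and the upper bound is attained
by an explicit construction.

On a rectangular window the leading term has a closed form. It grows linearly
with $T_m$ and then saturates at an explicit multiple of $\eps^{-1/(1+q)}$,
where $q$ is the fractional order. When $T_m$ is at least a positive power of
$1/\eps$, the remainder is positive and of exact order $\log^2(1/\eps)$ as
$\eps\to0$.
\end{abstract}
\maketitle

\section{Introduction}

Many materials and oscillators respond to their whole past, and fractional
derivatives are a standard model of this behavior \cite{Podlubny}. The
Gr\"unwald--Letnikov (GL) formula realizes a derivative of order $q$ as a
weighted sum of earlier samples. Simulations often keep only the samples
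within a horizon $T_m$. The truncated operator is then a combination of
delays, typically thousands of them, and one may ask how many are needed.

Coccolo \cite{Coccolo} raised this question while studying coherence loss in
a fractional Duffing oscillator. That work derives a one-delay surrogate by
moment matching. It then defines the delay complexity $\rmin$ as the least
number of positive delays that, with an instantaneous term, fit the kernel to
a relative tolerance $\eps$ on a window $0\le\mathrm{Re}\,\lambda\le\sigma_0$,
$0\le\mathrm{Im}\,\lambda\le\Omega$. Fits with up to nine delays indicate that
$\rmin$ grows with $T_m$ and is largest for low and intermediate $q$. A local
optimizer can only bound $\rmin$ from above, however, and no lower bound or
growth law was obtained.

Several lines of research are close to this problem. Fast convolution methods
\cite{Schadle,Jiang} use decaying exponentials in time, which are poles in
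$\lambda$ and not delays. The replacement of a distributed delay by point
delays has been analyzed for prescribed quadrature rules
\cite{Cassidy,Pulch,Shikhman}. Quadratures for band-limited functions
\cite{Xiao,Beylkin,Osipov} use about one node per shortest period on a given
interval, a density that comes from time--frequency localization
\cite{Landau,LandauWidom,Karnik,Kulikov}. Best trigonometric approximation
with freely chosen harmonics has known orders on smoothness classes
\cite{Belinskii,DeVore}. Our problem differs in two respects. The interval
worth resolving is itself unknown. In addition, an exact constant requires a
lower bound for one specific kernel against all competitors, including
clustered delays with large cancelling amplitudes.

This paper makes three contributions. First, it determines $\rmin$
asymptotically, including the constant. If $K_M$ is the truncated kernel and
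$\|\cdot\|$ is the root mean square over the window, then
\begin{equation}
\rmin=\frac{\Omega}{2\pi}
\left[T_m^{-2-2q}
+\frac{4(1+q)\,\sigma_0\Omega\,\Gamma(1-q)^2}{\pi q^2}\,
\eps^2\|K_M\|^2\right]^{-\frac1{2+2q}}
+O\!\left(\log^2\frac2\eps\right),
\label{eq:intro}
\end{equation}
uniformly in $T_m\le\infty$ and in the time step $h\le1/\Omega$. Second, it
shows that the order of the remainder cannot be improved. Third, it gives
delays and amplitudes that achieve Eq.~\eqref{eq:intro} without any nonlinear
fitting.

Section~\ref{sec:model} fixes the model and defines the spectral memory
horizon. Section~\ref{sec:upper} constructs the surrogate, and
Sec.~\ref{sec:lower} derives the lower bounds. The two are combined in
Sec.~\ref{sec:law}, which contains the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:scope} describes its scope, and
Sec.~\ref{sec:conclusions} concludes.

\section{Truncated kernel and delay complexity}
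\label{sec:model}

Let $0<q<1$, $t_k=kh$, $w_k=(-1)^k\binom qk$ and $T_m=Mh$, with
$1\le M\le\infty$. The finite-memory Duffing oscillator is
\begin{equation}
\ddot x+\alpha x+\beta x^3+c\,h^{-q}\sum_{k=0}^Mw_k\,x(t-t_k)=f\cos\omega t .
\end{equation}
Its linearization at a state $x^*$ has the characteristic function
$\lambda^2+\alpha+3\beta(x^*)^2+cK_M(\lambda)$, where
\begin{equation}
K_M(\lambda)=h^{-q}\sum_{k=0}^Mw_ke^{-\lambda t_k}
=h^{-q}-h\sum_{k=1}^Mm_ke^{-\lambda t_k},
\qquad m_k=-h^{-1-q}w_k>0 .
\end{equation}
This is the kernel of Ref.~\cite{Coccolo} multiplied by $h^{-q}$, a factor
that does not affect relative errors. Only the kernel is used from now on.

\subsection{Spectral error and spectral memory horizon}

Let $\nu$ be a probability measure on $[0,\sigma_0]$, assume $\Omega h\le1$,
and put
\begin{equation}
\|F\|^2=\int d\nu(\sigma)\,\frac1\Omega\int_0^\Omega
|F(\sigma+i\omega)|^2\,d\omega .
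\end{equation}
Uniform $\nu$ gives the rectangular window. Reference~\cite{Coccolo} samples
this window with $\sigma_0=0.08$, $\Omega=0.8$ and $h=0.01$. An $r$-delay
surrogate is a function
\begin{equation}
\widetilde K(\lambda)=A_0+\sum_{j=1}^rA_je^{-\lambda\tau_j},
\qquad A_j\in\mathbb R,\quad\tau_j>0 .
\end{equation}
For $0<\eps<1$, the delay complexity $\rmin$ is the least $r$ for which some
surrogate satisfies
\begin{equation}
\|\widetilde K-K_M\|<\eta,\qquad\eta=\eps\|K_M\| .
\label{eq:tol}
\end{equation}

We shall compare surrogates with plain truncation at an earlier index
$0\le N\le M$. Define the tail energy by
\begin{equation}
B(N)^2=\frac{\pi h}{\Omega}\sum_{k=N+1}^Mm_k^2\,W(t_k),
\qquad W(t)=\int e^{-2\sigma t}\,d\nu(\sigma).
\label{eq:B}
\end{equation}
Enlarging the frequency interval to $[0,\pi/h]$ and using Parseval's identity
gives
\begin{equation}
\|K_M-K_N\|\le B(N).
\label{eq:parseval}
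\end{equation}
The \emph{spectral memory horizon} is
\begin{equation}
T_\eps=hN_\eps,\qquad N_\eps=\min\{N\ge0:\ B(N)<\eta\}.
\label{eq:Teps}
\end{equation}
It is finite, does not exceed $T_m$, and is found by summing a series.

Under a change of time unit, $K_M$ and $B$ are multiplied by the same factor.
We therefore take $\Omega=1$ and $0<h\le1$ in all derivations and
propositions, and restore $\Omega$ in the final statements. The letter $C$
denotes constants that may change from line to line. They never depend on
$h$, $M$, $N$ or $\eps$.

\subsection{Elementary properties of the weights}

The recursion for $w_k$ gives $-kw_k=q\prod_{j=1}^{k-1}(1-q/j)\le qk^{-q}$.
Together with Stirling's formula, this shows that
\begin{equation}
t_km_k\ \text{decreases},\qquad m_k\le t_k^{-1-q},\qquad
m_k=c_qt_k^{-1-q}\,[1+O(1/k)],
\label{eq:weights}
\end{equation}
where $c_q=q/\Gamma(1-q)$. By the beta integral, $m_k=m(t_k)$ with
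\begin{equation}
m(z)=h^{-1-q}\,\frac{\sin\pi q}{\pi}\int_0^1u^{z/h-q-1}(1-u)^q\,du .
\end{equation}
This function is analytic for $\mathrm{Re}\,z>qh$. It decreases on the real
axis and satisfies $|m(z)|\le m(\mathrm{Re}\,z)$.

Since $\sum_{k\ge0}w_k=0$, we also have
\[
K_M(\lambda)=h\sum_{k=1}^Mm_k(1-e^{-\lambda t_k})+h\sum_{k>M}m_k .
\]
Every term has nonnegative real part. For $\omega\in[1/2,1]$ and
$t_k\in[\pi,3\pi/2]$, the real part of the $k$th term is at least $hm_k$.
There are at least $1/(2h)$ such indices. In the other direction,
$|1-e^{-\lambda t}|\le\min(2,|\lambda|t)$. Equation~\eqref{eq:weights} thus
gives
\begin{equation}
\|K_M\|\ge c_1(q)>0,\qquad\text{and}\qquad\|K_M\|\le C\ \text{ if }T_m\ge1 .
\label{eq:normK}
\end{equation}

\section{Explicit positive-delay representation}
\label{sec:upper}

Fix a finite $N\ge1$, put $L=Nh$, and let $n\ge3$ be an integer. We seek a
positive quadrature for $h\sum_{k=1}^Nm_ke^{-\lambda t_k}$ with about
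$L/2\pi$ nodes and with error at most $C(2+L)2^{-n}$ on the window. Gaussian
rules handle the two ends of the memory. The bulk is handled by a trapezoidal
rule in a conformally mapped variable, a classical device
\cite{HaleTrefethen,TrefethenWeideman}. In this section $C$ depends only on
$\sigma_0$.

\subsection{Gaussian delays on a short interval}

Let $x\ge0$ and $d\ge1$. Let $\vartheta$ be a positive measure carried by the
points $t_k\in[x,x+d]$, $k\ge1$, with masses at most $hm_k$. Put
$R=(1+\sigma_0^2)^{1/2}$ and $g=\lceil eRd\rceil$. Replace $\vartheta$ by its
$g$-point Gauss rule, or keep it if it has at most $g$ atoms. The rule has
positive weights and nodes in the convex hull of the support, and it is exact
up to degree $2g-1$.

On $[x,x+d]$, the function $e^{-\lambda t}$ differs from its Taylor polynomial
of degree $2g-1$ at $x$ by at most
\[
\frac{[R(t-x)]^{2g}}{(2g)!}\le\frac{(t-x)^2}{d^2}\,4^{-g}.
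\]
Since $(t_k-x)^2m_k\le d$, we have $\int(t-x)^2d\vartheta\le2d^2$, and the
rule has the same second moment. Its error on $e^{-\lambda t}$ is therefore at
most $4^{1-g}$.

In particular, an interval with $n^2\le d\le2n^2+2$ costs at most $Cn^2$
delays and contributes an error of at most $2^{-n}$. This settles the case
$L\le2n^2+2$, so we assume $L>2n^2+2$ below.

\subsection{Separation of the bulk}

Let $a\in[1,2)$ be the first grid point with $a\ge1$, and set
\begin{equation}
\chi(z)=\bigl(1-e^{-(z-a)/n}\bigr)^n\bigl(1-e^{-(L-z)/n}\bigr)^n,
\qquad a\le\mathrm{Re}\,z\le L .
\end{equation}
Put $\chi(t)=0$ for real $t<a$. Then $0\le\chi\le1$ on $[0,L]$, and
$1-\chi\le2ne^{-n}$ on $[a+n^2,L-n^2]$.

Consider first the masses $hm_k[1-\chi(t_k)]$. We apply Gauss rules to those
in $[0,a+n^2]$ and in $[L-n^2,L]$. We discard the others, whose total is at
most $2ne^{-n}L$.

What remains is $h\sum_{a\le t_k\le L}F(t_k)$, where
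$F(z)=\chi(z)m(z)e^{-\lambda z}$. On the strip $a\le\mathrm{Re}\,z\le L$ we
have $|m|\le m(a)\le1$. Hence
\begin{equation}
|F(x+iy)|\le4^ne^{|y|},\qquad
|F(a+iy)|,\ |F(L+iy)|\le(2|y|/n)^ne^{|y|}.
\label{eq:Fbounds}
\end{equation}
Since $F(a)=F(L)=0$, the Abel--Plana formula \cite{Olver} reads
\[
h\sum_{a\le t_k\le L}F(t_k)-\int_a^LF\,dt
=i\int_0^\infty
\frac{F(a+iy)-F(a-iy)-F(L+iy)+F(L-iy)}{e^{2\pi y/h}-1}\,dy .
\]
The denominator is at least $2\pi ye^{3y}$. The right-hand side is therefore
at most $(2/\pi)(n-1)!/n^n\le2^{-n}$ in modulus.

\subsection{Mapped trapezoidal delays}

To discretize the integral, introduce
\begin{equation}
\phi(z)=z+2n\log\frac{z-a}{L-z}.
\end{equation}
This function maps $(a,L)$ increasingly onto $\mathbb R$. Define delays and
weights by
\begin{equation}
\phi(\tau_j)=2\pi j,\qquad
b_j=\frac{2\pi\,\chi(\tau_j)\,m(\tau_j)}{\phi'(\tau_j)}>0,\qquad j\in\mathbb Z .
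\label{eq:nodes}
\end{equation}
As a function of the variable $\phi$, the quotient $F/\phi'$ is smooth and
decays exponentially together with its derivatives. Poisson summation gives
\begin{equation}
\sum_jb_je^{-\lambda\tau_j}-\int_a^LF\,dt
=\sum_{l\ne0}\int_a^LF(t)\,e^{il\phi(t)}\,dt .
\label{eq:poisson}
\end{equation}
For $l>0$, deform the path to the upper semicircle with diameter $[a,L]$.
This is allowed because the integrand is analytic and bounded in the
half-disc. On the semicircle, $\mathrm{Im}\,\phi=\mathrm{Im}\,z+\pi n$. By
Eq.~\eqref{eq:Fbounds}, the integral is at most $(\pi L/2)4^ne^{-\pi nl}$ in
modulus. For $l<0$ we use the lower semicircle. Thus
Eq.~\eqref{eq:poisson} is bounded by $CL2^{-n}$.

Finally, discard the nodes within distance $1$ of $a$ or $L$. At these nodes
$\chi m\le n^{-n}$. Consecutive nodes are less than $2\pi$ apart, and $\phi'$
decreases on the left half of $(a,L)$, whose length exceeds $9$. Near $a$ we
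therefore have $2\pi/\phi'(\tau_j)\le\tau_{j+1}-\tau_j$, and the symmetric
bound holds near $L$. The discarded weights add up to at most
$2(1+2\pi)n^{-n}$. The number of nodes kept is at most
\[
1+\frac{\phi(L-1)-\phi(a+1)}{2\pi}\le1+\frac L{2\pi}+\frac{2n}{\pi}\log L .
\]

All the errors together are at most $C(2+L)2^{-n}$. Taking the least $n\ge3$
for which this is at most $\delta$ proves the following result.

\begin{proposition}
\label{prop:upper}
Let $1\le N<\infty$, $L=Nh$ and $0<\delta\le1$. There is a surrogate with
$A_0=h^{-q}$, $A_j<0$ and $\tau_j\in[h,L]$ such that
$|\widetilde K-K_N|\le\delta$ on the whole window and
\begin{equation}
r\le\frac L{2\pi}+C\log^2\frac{2+L}{\delta}.
\end{equation}
\end{proposition}

\section{Lower bounds for arbitrary delays}
\label{sec:lower}

We now show that about $L/2\pi$ delays, however they are placed, cannot do
better than truncation at $L$. Fix $1\le N<M$ with $L=Nh\ge1$. Fix also
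$\sigma\ge0$ and write $u_k=m_ke^{-\sigma t_k}$. All constants in this section
are absolute.

\subsection{Reduction to a low-rank problem}

Let $\mathcal P$ be the space of functions
$\Phi(t)=(2\pi)^{-1/2}\int_0^1g(\omega)e^{i\omega t}d\omega$ with
$g\in L^2(0,1)$, equipped with the $L^2(\mathbb R)$ norm. Let
$\mu_1\ge\mu_2\ge\dots\ge0$ be the eigenvalues of the quadratic form
\begin{equation}
Q(\Phi)=h\sum_{k=1}^Mu_k|\Phi(t_k)|^2 .
\end{equation}
In terms of $g$, this is the form of the integral operator on $L^2(0,1)$ with
kernel
\[
\frac1{2\pi}\bigl[h^{-q}-K_M(\sigma+i(\omega-\omega'))\bigr].
\]
Replacing $K_M$ by an $r$-delay surrogate gives an operator of rank at most
$r+1$.

Put $E=\widetilde K-K_M$. The squared Hilbert--Schmidt distance between the
two operators is
$(2\pi)^{-2}\int_{-1}^1(1-|\omega|)|E(\sigma+i\omega)|^2d\omega$. By the
Schmidt--Eckart--Young theorem \cite{EckartYoung}, it is at least
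$\sum_{j>r+1}\mu_j^2$. The amplitudes are real, so $|E|$ is even in $\omega$.
Hence
\begin{equation}
\int_0^1|E(\sigma+i\omega)|^2\,d\omega\ge2\pi^2\sum_{j>r+1}\mu_j^2 .
\label{eq:rank}
\end{equation}

To estimate this sum, we clip the memory at the level $u_N$. Put
$\beta_k=\min(1,u_k/u_N)$ for $1\le k\le M$, and $\beta_k=0$ for all other
$k\in\mathbb Z$. Since $ku_k$ decreases, $u_k/u_N\ge N/k$ for $1\le k\le N$
and $\beta_k\le N/k$ for $k>N$. Consequently
\begin{equation}
Y:=h\sum_k\beta_k^2=L+\frac h{u_N^2}\sum_{k=N+1}^Mu_k^2\le2L .
\end{equation}
Suppose that, for every $\sigma$, we can prove
\begin{equation}
\sum_{j>r+1}\mu_j^2\ge u_N^2\,\frac{Y-L}{2\pi}.
\label{eq:goal}
\end{equation}
Integrating Eq.~\eqref{eq:rank} against $\nu$ then gives $\|E\|\ge B(N)$. The
rest of the section establishes Eq.~\eqref{eq:goal}.

\subsection{Trace estimate for the clipped memory}

The argument adapts Landau's trace method \cite{Landau}. The sequence
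$\beta_k$ takes values in $[0,1]$ and has total variation $2$. Together with
$Y\le2L$, this gives
\[
h\sum_k(\beta_{k+j}-\beta_k)^2\le2\min(|t_j|,2L).
\]
The function $\min(\frac14,t^{-2})\min(t,2L)$ is unimodal on $t>0$. Its
maximum is $\frac12$ and its integral is $\log L+\frac32$, so its Riemann sum
with step $h$ is at most $\log L+2$.

Let $S_{kl}$, $k,l\in\mathbb Z$, be any symmetric array with
\begin{equation}
0\le S_{kl}\le\frac{\Lambda}{\pi^2}\min\Bigl(\frac14,\frac1{(t_k-t_l)^2}\Bigr).
\label{eq:Sbound}
\end{equation}
The identity $2\beta_k\beta_l=\beta_k^2+\beta_l^2-(\beta_k-\beta_l)^2$ and the
two preceding estimates yield
\begin{equation}
h^2\sum_{k,l}\beta_k\beta_lS_{kl}\ge
h\sum_k\beta_k^2\Bigl(h\sum_lS_{kl}\Bigr)-\frac{2\Lambda}{\pi^2}(\log L+2).
\label{eq:trace}
\end{equation}

We also use the sampling identity
\begin{equation}
h\sum_{k\in\mathbb Z}Z(t_k)=\int_{\mathbb R}Z\,dt .
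\label{eq:sampling}
\end{equation}
It holds for every continuous integrable $Z$ with spectrum in $[-2,2]$,
because $2<2\pi/h$.

Let $\xi_j$ be the decreasing eigenvalues of the form
$h\sum_k\beta_k|\Phi(t_k)|^2$ on $\mathcal P$. The min--max principle gives
$\mu_j\ge u_N\xi_j$. Equation~\eqref{eq:sampling} with $Z=|\Phi|^2$ gives
$\xi_j\le1$. Moreover, $\sum_j\xi_j^2$ is the left-hand side of
Eq.~\eqref{eq:trace} when $S_{kl}$ is the squared modulus of the reproducing
kernel of $\mathcal P$:
\[
S_{kl}=\frac{\sin^2[(t_k-t_l)/2]}{\pi^2(t_k-t_l)^2}.
\]
Here $\Lambda=1$, and $h\sum_lS_{kl}=1/2\pi$ by Eq.~\eqref{eq:sampling}.
Therefore
\[
\sum_{j>r+1}\mu_j^2\ge
u_N^2\Bigl[\frac Y{2\pi}-\frac2{\pi^2}(\log L+2)-r-1\Bigr].
\]
Comparison with Eq.~\eqref{eq:goal} proves a fully explicit bound.

\begin{proposition}
\label{prop:lower1}
Let $1\le N<M$ and $L=Nh\ge1$. If
\begin{equation}
r\le\frac L{2\pi}-\frac2{\pi^2}(\log L+2)-1,
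\end{equation}
then every $r$-delay surrogate satisfies $\|\widetilde K-K_M\|\ge B(N)$.
\end{proposition}

\subsection{Additional cost of the recent memory}

Clipping ignores that the recent weights exceed $u_N$ by a power of $L$. We
recover part of this information by changing the norm on $\mathcal P$, in the
manner of Bernstein--Szeg\H{o} weights and de Branges spaces
\cite{deBranges}. Throughout this subsection $L$ exceeds a large absolute
constant.

\emph{The weight.} Set $\ell=L^{1/12}$ and $s=L^{2/3}$. Let
$J(x)=\frac3{2\pi}(\sin x/x)^4$, which has integral $1$. Define
\begin{equation}
U(x)=\int_{x-\ell}^xJ(y)\,dy,\qquad V=1-(1-\ell^{-1})U,\qquad v(t)=V(t/s).
\end{equation}
Then $1/\ell\le v\le1$, and $v$ has spectrum in $[-4/s,4/s]$. For $x\ge2\ell$,
the function $U$ and its first two derivatives are bounded by $C\ell x^{-4}$.
We claim that
\begin{equation}
\frac{u_k}{u_N}\ge\Bigl(1-\frac1L\Bigr)\frac{\beta_k}{v(t_k)},
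\qquad1\le k\le M .
\label{eq:minor}
\end{equation}
For $t_k\le2\ell s$ we have $u_k/u_N\ge L/t_k\ge\ell\ge1/v$. For
$2\ell s\le t_k\le L/2$ we have $u_k/u_N\ge2\ge1/v$. For $t_k\ge L/2$ we have
$1-v\le CL^{-5/4}\le1/L$ and $u_k/u_N\ge\beta_k$. This proves the claim.

Next expand $1/v=\sum_{j\ge0}(1-v)^j$. The first $\lfloor s/4\rfloor$ terms
have spectrum in $[-1,1]$. The remainder lies between $0$ and
$\ell(1-1/\ell)^{\lfloor s/4\rfloor}\le1/L$. Equation~\eqref{eq:sampling}
therefore gives, for $\Phi\in\mathcal P$,
\begin{equation}
\Bigl|h\sum_{k\in\mathbb Z}\frac{|\Phi(t_k)|^2}{v(t_k)}-\|\Phi\|_v^2\Bigr|
\le\frac{\|\Phi\|_v^2}{L},
\qquad\|\Phi\|_v^2:=\int_{\mathbb R}\frac{|\Phi|^2}{v}\,dt .
\label{eq:wsampling}
\end{equation}

Now let $\xi_j$ be the decreasing eigenvalues of the form
$h\sum_k\beta_k|\Phi(t_k)|^2/v(t_k)$ relative to the norm $\|\cdot\|_v$. This
norm dominates the $L^2$ norm. Equations~\eqref{eq:minor} and
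\eqref{eq:wsampling} and the min--max principle give
\begin{equation}
\mu_j\ge(1-1/L)\,u_N\xi_j,\qquad\xi_j\le1+1/L .
\label{eq:compare}
\end{equation}

\emph{The reproducing kernel.} Put $\Psi=-\log V\ge0$, and let
\[
G(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\Psi(y)}{x-y}\,dy,
\qquad\varphi(t)=t+G(t/s).
\]
Write $H^2$ and $H^\infty$ for the Hardy spaces of the upper half-plane. The
outer function $P(t)=\exp[-\frac12(\Psi+iG)(t/s)]$ satisfies $|P|^2=v$, and
both $P$ and $1/P$ belong to $H^\infty$. It continues analytically across
$\mathbb R$ through $P(z)=v(z)/\overline{P(\bar z)}$. Since
$e^{it}v\in H^\infty$, the unimodular function
\[
\Theta=e^{it}v/P^2=e^{it}\overline P/P=e^{i\varphi}
\]
is inner and analytic across $\mathbb R$.

A function $\Phi$ belongs to $\mathcal P$ exactly when $\Phi$ and
$e^{it}\overline\Phi$ belong to $H^2$. Equivalently, $\Phi/P$ and
$\Theta\,\overline{\Phi/P}$ belong to $H^2$. Thus $\Phi\mapsto\Phi/P$ is an
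isometry of $(\mathcal P,\|\cdot\|_v)$ onto the model space
$H^2\cap\Theta\overline{H^2}$.

For an inner function analytic across $\mathbb R$, evaluation at a real point
$t'$ is bounded on the model space. Its reproducing kernel is
$[1-\Theta(t)\overline{\Theta(t')}]/[2\pi i(t'-t)]$, with squared norm
$\varphi'(t')/2\pi$ \cite{Garcia}. Hence $\sum_j\xi_j^2$ is the left-hand side
of Eq.~\eqref{eq:trace} with
\begin{equation}
S_{kl}=\frac{\sin^2[(\varphi(t_k)-\varphi(t_l))/2]}{\pi^2(t_k-t_l)^2},
\qquad
h\sum_lS_{kl}\ge\Bigl(1-\frac1L\Bigr)\frac{\varphi'(t_k)}{2\pi}.
\label{eq:Sv}
\end{equation}
The inequality is Eq.~\eqref{eq:wsampling} applied to the reproducing kernel.

\emph{The phase gain.} We need three estimates on $G$:
\begin{equation}
\|G'\|_\infty+\|G''\|_\infty\le C\ell^4,\qquad
|G'(x)|\le\frac{C\ell^2}{x^2}\ \ (x\ge4\ell),\qquad
G(0)\le-\frac17\log^2\ell .
\label{eq:G}
\end{equation}

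For the first, $\Psi$ and its first three derivatives are bounded pointwise by
$C\ell^3\sum_{j\le3}|U^{(j)}|$, and $\|U^{(j)}\|_{L^2}\le C\ell^{1/2}$. The
Hilbert transform preserves $L^2$ Sobolev norms. Sobolev's inequality gives
the estimate, and also shows that $G$ vanishes at infinity.

For the second, use
\[
G'(x)=\frac1\pi\int_0^\infty\frac{2\Psi(x)-\Psi(x+y)-\Psi(x-y)}{y^2}\,dy .
\]
We have $\Psi(x)+|\Psi''(x)|\le C\ell x^{-4}$ for $x\ge2\ell$, and
$\int\Psi\le\ell\int U=\ell^2$. The range $y\le x/2$ thus contributes at most
$C\ell x^{-3}$, and the range $y>x/2$ at most $C\ell^2x^{-2}$.

For the third, note that $V\ge\int_1^\infty J>0$ on $x\le1$. Hence $\Psi'$ is
bounded on $[-1,1]$, and $\Psi(x)\le C|x|^{-3}$ for $x\le-1$. For
$1\le x\le\ell/2$ we have $V\le1/\ell+Cx^{-3}\le C/x$. Since $\Psi\ge0$,
\[
G(0)\le C-\frac1\pi\int_1^{\ell/2}\frac{\log y-C}{y}\,dy
=-\frac{\log^2\ell}{2\pi}+O(\log\ell).
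\]
This completes the proof of Eq.~\eqref{eq:G}.

The first estimate gives $|\varphi'-1|\le C\ell^4/s\le1$. Therefore
Eq.~\eqref{eq:Sbound} holds with $\Lambda=4$. Comparing a Riemann sum with its
integral, we also find
\[
h\sum_{k=1}^N[\varphi'(t_k)-1]=G(L/s)-G(0)+O(L\ell^4/s^2),
\]
where $L\ell^4/s^2=1$. By the second estimate, both $|G(L/s)|$ and
$h\sum_{k>N}|\varphi'(t_k)-1|$ are at most $C\ell^2s/L\le C$. The third
estimate then gives
\[
h\sum_k\beta_k^2\,\varphi'(t_k)\ge Y+\tfrac17\log^2\ell-C .
\]

Insert this bound and Eq.~\eqref{eq:Sv} in Eq.~\eqref{eq:trace}, and recall
that $Y\le2L$. For some absolute $c_0\in(0,1)$ we obtain
\[
\sum_j\xi_j^2\ge\frac Y{2\pi}+2c_0\log^2L .
\]
If $r\le L/2\pi+c_0\log^2L$, Eq.~\eqref{eq:compare} yields
\begin{align*}
\sum_{j>r+1}\mu_j^2
&\ge u_N^2\Bigl(1-\frac1L\Bigr)^2
\Bigl[\sum_j\xi_j^2-(r+1)\Bigl(1+\frac1L\Bigr)^2\Bigr]\\
&\ge u_N^2\Bigl[\frac{Y-L}{2\pi}+c_0\log^2L-C\Bigr].
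\end{align*}
For large $L$ this implies Eq.~\eqref{eq:goal}. We have proved the following
statement.

\begin{proposition}
\label{prop:lower2}
There are absolute constants $c_0,L_0>0$ with the following property. If
$N<M$, $L=Nh\ge L_0$ and
\begin{equation}
r\le\frac L{2\pi}+c_0\log^2L,
\end{equation}
then every $r$-delay surrogate satisfies $\|\widetilde K-K_M\|\ge B(N)$.
\end{proposition}

\section{Delay complexity in the \texorpdfstring{$(q,T_m)$}{(q,Tm)} plane}
\label{sec:law}

\subsection{Complexity in terms of the spectral memory horizon}

For the lower bounds, take $N=N_\eps-1$, so that $B(N)\ge\eta$ and
$T_\eps-1\le L\le T_\eps$. Propositions~\ref{prop:lower1} and
\ref{prop:lower2} then exclude Eq.~\eqref{eq:tol} for the stated values of
$r$. If $T_\eps$ is too small for one of these propositions to apply, the
corresponding bound in Theorem~\ref{thm:main} below is trivial.

For the upper bound, let $d=\lceil1/h\rceil$ and $N=\min(M,N_\eps+d)$. Then
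$Nh\le T_\eps+2$. If $N=M$, we have $B(N)=0$. Otherwise, the monotonicity of
$t_km_k$ and of $W$ gives
\[
B(N)^2\le\pi hN\,m_N^2W(t_N),\qquad
B(N_\eps)^2-B(N)^2\ge\pi hd\,m_N^2W(t_N),
\]
with $d/N\ge1/(T_\eps+1)$. In both cases
\[
B(N)\le\eta\Bigl(1-\frac1{2T_\eps+4}\Bigr).
\]
Apply Proposition~\ref{prop:upper} with $\delta=\min(\eta,1)/(4T_\eps+8)$. By
Eq.~\eqref{eq:parseval}, the resulting surrogate has error at most
$B(N)+\delta<\eta$.

It remains to bound the logarithm in Proposition~\ref{prop:upper}.
Equation~\eqref{eq:weights} gives $B(k)^2\le\pi/t_k$ for $t_k\ge1$, so
$T_\eps\le2+\pi/\eta^2$. Equation~\eqref{eq:normK} gives $\eta\ge c_1\eps$.
The logarithm is therefore $O(\log(2/\eps))$. Restoring $\Omega$, we arrive at
the main result.

\begin{theorem}
\label{thm:main}
Let $0<q<1$, $0<\Omega h\le1$, $1\le M\le\infty$ and $0<\eps<1$. For every
probability measure $\nu$ on $[0,\sigma_0]$,
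\begin{equation}
c_0\log^2(2+\Omega T_\eps)-C_0\ \le\ \rmin-\frac{\Omega T_\eps}{2\pi}
\ \le\ C_1\log^2\frac2\eps .
\label{eq:main}
\end{equation}
Here $c_0,C_0>0$ are absolute, and $C_1$ depends only on $q$ and
$\sigma_0/\Omega$. If $\Omega T_\eps\ge1$, then also
\begin{equation}
\rmin\ge\frac{\Omega T_\eps}{2\pi}-\frac2{\pi^2}\log(\Omega T_\eps)-2 .
\label{eq:explicit}
\end{equation}
The upper bound is achieved with $A_0=h^{-q}$, negative amplitudes $A_j$, and
delays in $[h,T_m]$.
\end{theorem}

\subsection{Closed form and saturation}

Suppose that $W(t)=W_0t^{-\kappa}[1+O(1/t)]$ as $t\to\infty$, with $W_0>0$.
The rectangle has $\kappa=1$ and $W_0=1/(2\sigma_0)$. A finite set of values
of $\sigma$ that includes $0$ has $\kappa=0$ and $W_0=\nu(\{0\})$. Put
$\gamma=1+2q+\kappa$ and
\begin{equation}
T_*=\left[T_m^{-\gamma}
+\frac{\gamma\,\Omega\,\eps^2\|K_M\|^2}{\pi c_q^2W_0}\right]^{-1/\gamma}.
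\label{eq:Tstar}
\end{equation}

We show that $T_\eps=T_*+O(1)$ when $\Omega=1$. Let $b=\pi c_q^2W_0/\gamma$.
For $k>N$ and $L=Nh\ge1$, Eq.~\eqref{eq:weights} shows that the $k$th term of
Eq.~\eqref{eq:B} equals $b\,(t_{k-1}^{-\gamma}-t_k^{-\gamma})[1+O(1/L)]$.
Hence
\[
B(N)^2=b\,(L^{-\gamma}-T_m^{-\gamma})\,[1+O(1/L)],\qquad
\eta^2=b\,(T_*^{-\gamma}-T_m^{-\gamma}).
\]
For $L$ at least a suitable constant $L_1$, it follows that
\begin{align*}
B(N)\ge\eta\ &\Longrightarrow\ L^{-\gamma}\ge(1-C/L)\,T_*^{-\gamma}
\ \Longrightarrow\ T_*\ge L-C,\\
B(N)<\eta\ &\Longrightarrow\ L^{-\gamma}\le(1+C/L)\,T_*^{-\gamma}
\ \Longrightarrow\ T_*\le L+C .
\end{align*}
The first line at $N=N_\eps-1$ gives $T_*\ge T_\eps-C$; this inequality is
trivial if $T_\eps<L_1+1$. The second line, at the first $N\ge N_\eps$ with
$Nh\ge L_1$, gives $T_*\le T_\eps+C$. If there is no such $N\le M$, then
$T_*\le T_m<L_1$ and the same conclusion holds.

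Finally, suppose that $T_m\ge\eps^{-\zeta}$ for a fixed $\zeta>0$. By
Eq.~\eqref{eq:normK}, $T_*$ is then at least a constant times a positive power
of $1/\eps$. The two sides of Eq.~\eqref{eq:main} thus have the same order.

\begin{corollary}
\label{cor:closed}
Fix $q$ and a window as above. Uniformly in $h\le1/\Omega$ and
$1\le M\le\infty$,
\begin{equation}
\rmin=\frac{\Omega T_*}{2\pi}+O\!\left(\log^2\frac2\eps\right).
\end{equation}
For the rectangle this is Eq.~\eqref{eq:intro}. If
$\Omega T_m\ge\eps^{-\zeta}$ for a fixed $\zeta>0$, then for all sufficiently
small $\eps$ the difference $\rmin-\Omega T_*/2\pi$ lies between two positive
constant multiples of $\log^2(1/\eps)$.
\end{corollary}

\subsection{Interpretation}

First, each delay is worth one period $2\pi/\Omega$ of retained memory.
Section~\ref{sec:lower} never used the signs of the delays or of the
amplitudes. Advanced arguments, delays beyond $T_m$ and cancellations between
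modes can therefore save at most $O(\log^2(2/\eps))$ terms over the explicit
rule.

Second, the complexity saturates. For the full history,
$K_\infty(\lambda)=[(1-e^{-\lambda h})/h]^q$, and on the rectangle
\begin{equation}
\rmin\sim\frac{\Omega T_{\rm sat}}{2\pi}\quad(\eps\to0),\qquad
T_{\rm sat}=\left[\frac{\pi c_q^2}
{4(1+q)\,\sigma_0\Omega\,\|K_\infty\|^2}\right]^{\frac1{2+2q}}
\eps^{-\frac1{1+q}} .
\end{equation}
Since $\|K_M\|\to\|K_\infty\|$ as $T_m\to\infty$, the leading term is linear
in $T_m$ for $T_m\ll T_{\rm sat}$ and levels off beyond $T_{\rm sat}$. The
factor $c_q=q/\Gamma(1-q)$ vanishes at both ends of $(0,1)$, so $T_{\rm sat}$
peaks at an interior order. This agrees qualitatively with the high
compressibility at large $q$ reported in Ref.~\cite{Coccolo}.

Third, the exponent depends on how the window is sampled. A fixed grid in
$\sigma$ that contains $\sigma=0$ gives growth like $\eps^{-2/(1+2q)}$,
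whereas the full rectangle gives $\eps^{-1/(1+q)}$. At small tolerances and
long memory, such a grid overestimates the complexity of the rectangle by an
unbounded factor.

Fourth, the delays in Eq.~\eqref{eq:nodes} spread over the whole useful
memory. The single moment-matched delay $\tau_d=hS_2/S_1$ of
Ref.~\cite{Coccolo}, where $S_j=\sum_{k\le M}k^jw_k$, also lies on the scale
of the memory. For finite $M\ge2$, the identities
$S_1=q(-1)^M\binom{q-2}{M-1}$ and $S_2-S_1=q(q-1)(-1)^M\binom{q-3}{M-2}$
obtained there give
\begin{equation}
\tau_d=h\left[1+\frac{(1-q)(M-1)}{2-q}\right]\sim\frac{1-q}{2-q}\,T_m
\qquad(M\to\infty).
\end{equation}
The closed form printed in that paper has the fraction in brackets inverted,
which would make $\tau_d$ of order $h$.

\section{Scope, limitations, and relation to earlier methods}
\label{sec:scope}

The definition of $\rmin$ is due to Coccolo \cite{Coccolo}. The node density
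$\Omega/2\pi$ is familiar from band-limited quadrature
\cite{Xiao,Beylkin,Osipov}, and so is the connection between exponential sums
and Toeplitz operators \cite{Beylkin}. Proposition~\ref{prop:upper} realizes
that density for the discrete GL weights on a complex window. Logarithmic
corrections to eigenvalue counts go back to Landau and Widom
\cite{LandauWidom}, with uniform versions for intervals in
Refs.~\cite{Karnik,Kulikov}. What is added here is the lower bound by the tail
energy with constant exactly one, the $\log^2$ cost of the power-law weights,
and the resulting law for $\rmin$.

The result has three limitations. First, it is asymptotic.
Equation~\eqref{eq:explicit} is fully explicit, but the other constants are
not optimized and the coefficient of the $\log^2$ term is not determined. For
the single-digit values of $\rmin$ in Ref.~\cite{Coccolo}, the remainder need
not be small compared with the leading term. We also do not claim that the
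upper bound is sharp when $T_m$ is fixed and $\eps\to0$.

Second, the error is integrated over $\omega$. Any sampling in $\sigma$ is
covered, but a fixed finite grid of frequencies, such as the one used for the
fits in Ref.~\cite{Coccolo}, is not.

Third, $T_\eps$ is a property of the kernel on the window. It differs from the
critical memory horizon that Ref.~\cite{Coccolo} extracts from trajectories,
which also depends on the nonlinear dynamics. We make no claim about
coherence-loss times.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the delay complexity of the truncated GL kernel equals the
number of periods $2\pi/\Omega$ in its spectral memory horizon, up to a
remainder of order $\log^2(2/\eps)$. The estimate is uniform in the time step
and in the memory length, and the order of the remainder is optimal.

The leading term can be evaluated directly from $q$, $T_m$, the time step, the
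window and the tolerance. An explicit rule with amplitudes of one sign attains
it. Natural next steps are to find the coefficient of the $\log^2$ term and to
relate the spectral memory horizon to the coherence of nonlinear trajectories.

\section*{Data and code availability}

This study is analytical. No data or code were generated.

\end{document}
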